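\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\p}{\mathsf{Peb}}
\newcommand{\Skew}{\mathsf{Skew}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\eps}{\varepsilon}

\title{\Large\textbf{Optimal Additive and Constant-Factor Inapproximability\\ of the Standard Pebble Game}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The standard pebble game measures the memory needed to evaluate a DAG when values may be recomputed. Demaine and Liu showed that, on DAGs with $n$ vertices and indegree $2$, the minimum number of pebbles is PSPACE-hard to approximate within an additive $n^{1/3-\eps}$. We raise this to $n^{1-\eps}$ for every $\eps>0$. We also show NP-hardness for an additive $\delta n/\log n$, for some constant $\delta>0$. This is optimal up to the value of $\delta$, because $O(n/\log n)$ pebbles always suffice. Finally, we prove multiplicative hardness: the number of pebbles is NP-hard to approximate within any factor below $\sqrt2$ and, by the recently announced proof of the Unique Games Conjecture, within every constant factor. Our NP-hardness results also hold for the reversible pebble game.
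\end{abstract}

\section{Introduction}\label{sec:intro}

A straight-line computation can be drawn as a DAG in which each vertex is a value and its predecessors are its operands. A pebble on a vertex means that the value is in memory. The \emph{standard} (or \emph{black}) \emph{pebble game} asks how little memory is enough to obtain the final value, with no limit on recomputation.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\textsc{Standard Pebble Game}

\textbf{Input:} A DAG $G$ with a single sink. At the start no vertex carries a pebble.

\textbf{Rules:} Each move does one of the following.
\begin{enumerate}
\item It places a pebble on a vertex whose predecessors all carry pebbles.
\item It removes a pebble from any vertex.
\end{enumerate}
\textbf{Goal:} Find $\p(G)$, the least $s$ such that the sink can be pebbled with never more than $s$ pebbles on $G$.}}
\medskip

Every DAG with $n$ vertices and indegree $2$ has $\p(G)=O(n/\log n)$~\cite{HPV77}, and some DAGs need this many pebbles~\cite{PTC77}. Gilbert, Lengauer and Tarjan~\cite{GLT80} proved that computing $\p(G)$ is PSPACE-complete. Chan, Lauria, Nordstr\"om and Vinyals~\cite{CLNV15} extended the hardness to every additive constant, and Demaine and Liu~\cite{DL17} extended it to an additive $n^{1/3-\eps}$. To our knowledge this is the strongest bound so far, and no constant factor greater than $1$ had been ruled out. Demaine and Liu asked whether the additive term can be raised to $n^{1-\eps}$, whether a factor of $2$ or any other constant factor is achievable, and what happens in other pebble games.

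Multiplicative hardness is known for several related measures. These include one-shot pebbling, under the Small Set Expansion Hypothesis~\cite{APW12}, and cumulative pebbling cost~\cite{BLZ20} and one-shot red-blue pebbling~\cite{PW20}, under the Unique Games Conjecture. Very recently it was shown for treewidth and pathwidth~\cite{Bon26}. None of these results covers the standard game, in which recomputation is free of charge.

Our first result answers the additive question.

\begin{theorem}\label{thm:pspace}
For every $\eps>0$, it is PSPACE-hard to approximate $\p(G)$ within an additive $n^{1-\eps}$ on single-sink DAGs with $n$ vertices and maximum indegree $2$.
\end{theorem}

For NP-hardness we reach the largest possible order of magnitude. By~\cite{HPV77}, even the estimate $0$ has additive error $O(n/\log n)$.

\begin{theorem}\label{thm:tight}
There is a constant $\delta>0$ such that it is NP-hard to approximate $\p(G)$ within an additive $\delta n/\log n$ on single-sink DAGs with $n$ vertices and maximum indegree $2$.
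\end{theorem}

Our third result concerns multiplicative factors.

\begin{theorem}\label{thm:mult}
On single-sink DAGs with maximum indegree $2$, it is NP-hard to approximate $\p(G)$ within any constant factor $c<\sqrt2$. If the Unique Games Conjecture holds, it is NP-hard to approximate $\p(G)$ within every constant factor.
\end{theorem}

A proof of the Unique Games Conjecture~\cite{Kho02} appeared in a recent preprint~\cite{Ope26a}, accompanied by a Lean formalization. With it, the second half of Theorem~\ref{thm:mult} is unconditional. Nothing else in this paper depends on that preprint. Theorems~\ref{thm:tight} and~\ref{thm:mult} give NP-hardness only; we do not prove PSPACE-hardness for any constant factor.

Section~\ref{sec:defs} fixes our terminology. Section~\ref{sec:additive} shows how to multiply the pebbling number of any graph by $b$, up to an error $O(b)$, while multiplying its size by only $O(b\log b)$. This gives Theorem~\ref{thm:pspace}. Section~\ref{sec:mult} gives a recursive reduction from a directed cut problem, proves Theorems~\ref{thm:tight} and~\ref{thm:mult}, and extends them to reversible pebbling. Section~\ref{sec:open} lists open problems.

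\section{Definitions and Terminology}\label{sec:defs}

A \emph{strategy} on a DAG is a sequence of vertex sets $P_0=\emptyset,P_1,P_2,\dots$ in which $P_t$ equals $P_{t-1}$ or follows from it by one move. Restricting a strategy to a subgraph gives a strategy on that subgraph. The \emph{cost} of a vertex $v$ is the least value of $\max_t|P_t|$ over strategies that end in $\{v\}$. Thus $\p(G)$ is the cost of the sink.

The rules in~\cite{GLT80,DL17} also let a pebble slide from a predecessor onto the new vertex. A slide can be replaced by a placement and a removal, so this changes $\p(G)$ by at most $1$ and does not affect our theorems.

Each graph we build has one designated \emph{target} vertex, and we write $\p$ for its cost. To get a single-sink DAG, delete all vertices with no path to the target. This preserves the cost and can only decrease $n$.

An \emph{interval} is a nonempty set of consecutive times. A vertex $v$ is \emph{visited} in an interval $I$ if $v\in P_t$ for some $t\in I$. It is \emph{placed} in $I$ if $v\in P_t\setminus P_{t-1}$ for some $t\in I$. If $v$ is placed in $I$, then all its predecessors are visited in $I$. Walking backward along a path gives the following.

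\begin{fact}\label{fact:path}
If a directed path has no pebble at time $t_0$ and its last vertex is visited in $[t_0,t_1]$, then every vertex of the path is placed in $(t_0,t_1]$.
\end{fact}

A \emph{chain over} vertices $v_1,\dots,v_d$ is a new directed path with $d$ vertices whose $i$-th vertex has $v_i$ as an additional predecessor. By Fact~\ref{fact:path}, the end of a chain cannot be pebbled without visiting all of $v_1,\dots,v_d$.

\section{Inapproximability to an Additive $n^{1-\eps}$}\label{sec:additive}

Demaine and Liu~\cite{DL17} obtain their gap by widening the gadgets of~\cite{GLT80}, and their exponent reflects the cubic size of the widened graph. We keep the idea of widening but apply it to an arbitrary graph, using a gadget of nearly linear size. As with the graph product of~\cite{CLNV15}, the lower bound comes from projecting a strategy on the large graph down to the original one.

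\subsection{Previous Results}

We use four published results.

\begin{theorem}[\cite{CLNV15}]\label{thm:clnv}
For every fixed integer $K\ge1$, given a single-sink DAG $G$ of maximum indegree $2$ and an integer $s$, it is PSPACE-hard to distinguish $\p(G)\le s$ from $\p(G)\ge s+K$.
\end{theorem}

\begin{theorem}[\cite{HPV77}]\label{thm:hpv}
In a DAG with $n$ vertices and maximum indegree $2$, every vertex has cost $O(n/\log n)$.
\end{theorem}

A \emph{superconcentrator of order $M$} is a DAG with $M$ designated sources (inputs) and $M$ designated sinks (outputs) such that, for every $r\le M$, any $r$ inputs and any $r$ outputs are joined by $r$ vertex-disjoint paths.

\begin{theorem}[\cite{GG81}]\label{thm:gg}
Superconcentrators of order $M$ with $O(M)$ vertices and maximum indegree $2$ can be built in time polynomial in $M$.
\end{theorem}

The last result is the main lemma of Paul, Tarjan and Celoni. Their graphs are assembled recursively from superconcentrators, so Theorem~\ref{thm:gg} makes them constructible in polynomial time.

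\begin{theorem}[\cite{PTC77}]\label{thm:ptc}
For every power of two $w$ there is a DAG $\Gamma_w$ with maximum indegree $2$, with $256w$ sources, $256w$ sinks and $O(w\log(2w))$ vertices, that has the following property. Suppose $\Gamma_w$ carries at most $3w$ pebbles at time $t_0$ and at least $14w$ sinks are placed in $(t_0,t_1]$. Then there is an interval inside $[t_0,t_1]$ in which at least $34w$ sources are visited and throughout which $\Gamma_w$ carries at least $w$ pebbles.
\end{theorem}

\subsection{Important Subgraphs}

The pebbling number of $\Gamma_w$ is known only up to a constant factor, which is too coarse for an additive gap. We therefore wrap it in a gadget with an exact threshold $b$.

\begin{definition}[Unit]
Let $M\ge b\ge2$, and let $w$ be the least power of two with $w\ge b$. Take $\Gamma_w$ and superconcentrators $\Sigma_1,\Sigma_2,\Sigma_3$ of orders $\max(M,256w)$, $256w$ and $M$. The \emph{unit} $U(b,M)$ is obtained by identifying
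\begin{enumerate}
\item $256w$ outputs of $\Sigma_1$ with the sources of $\Gamma_w$;
\item the sinks of $\Gamma_w$ with the inputs of $\Sigma_2$;
\item $b$ outputs of $\Sigma_2$ with $b$ inputs of $\Sigma_3$. These $b$ vertices form the \emph{neck}.
\end{enumerate}
The \emph{inputs} of the unit are $M$ of the inputs of $\Sigma_1$, and its \emph{outputs} are the $M$ outputs of $\Sigma_3$. A unit is \emph{heavy} at a given time if it carries at least $b$ pebbles, and \emph{light} otherwise.
\end{definition}

A unit has $O(M+b\log b)$ vertices. By Theorem~\ref{thm:hpv}, there is an absolute constant $C_0\ge1$ such that
\begin{equation}\label{eq:unitcost}
\text{every vertex of $U(b,M)$ has cost at most } C_0\,(b+M/\log M).
\end{equation}

\begin{lemma}[Unit Lemma]\label{lem:unit}
Suppose a unit is light at time $t_0$ and at least $b$ of its outputs are visited in $[t_0,t_1]$. Then there is an interval $J\subseteq(t_0,t_1]$ such that the unit is heavy throughout $J$ and all but at most $b-1$ of its inputs are placed in $J$.
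\end{lemma}

\begin{proof}
We use the standard counting argument for superconcentrators~\cite{PTC77,LT82}. Let $X$ and $Y$ be vertex sets such that any $b$ vertices of $X$ and any $b$ vertices of $Y$ are joined by $b$ disjoint paths in the unit. Suppose the unit is light at time $t$ and $b$ vertices of $Y$ are visited in $[t,t']$. Then all but at most $b-1$ vertices of $X$ are placed in $(t,t']$. Otherwise, join $b$ unplaced vertices of $X$ to $b$ visited vertices of $Y$ by disjoint paths. One of these paths has no pebble at time $t$, which contradicts Fact~\ref{fact:path}.

First let $X$ be the sinks of $\Gamma_w$ and $Y$ the outputs of the unit; the disjoint paths go through the neck. We find that at least $256w-b\ge14w$ sinks of $\Gamma_w$ are placed in $(t_0,t_1]$. Theorem~\ref{thm:ptc} gives an interval $[t_2,t_3]\subseteq[t_0,t_1]$ throughout which the unit is heavy and in which at least $b$ sources of $\Gamma_w$ are visited.

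Let $t\ge t_0$ be the last time before $t_2$ at which the unit is light, and put $J=(t,t_3]$. The unit is heavy throughout $J$. Now apply the counting argument to $[t,t_3]$, with $X$ the inputs of the unit and $Y$ the sources of $\Gamma_w$.
\end{proof}

\subsection{Full Construction}

Let $G$ be a single-sink DAG with $n_0$ vertices and maximum indegree $2$, and let $b\ge2$. The graph $G_b$ is built as follows.
\begin{enumerate}
\item For each vertex $v$ of $G$, take a copy $U_v$ of $U(b,2b)$.
\item For each edge $(u,v)$ of $G$ and each $1\le j\le 2b$, add an edge from the $j$-th output of $U_u$ to the $j$-th input of $U_v$.
\item Add a chain over the outputs of the unit of the sink of $G$. Its end is the target.
\end{enumerate}
This graph has maximum indegree $2$ and $O(n_0\,b\log b)$ vertices.

\subsection{Proofs of the Construction}

\begin{lemma}\label{lem:scale-up}
There is an absolute integer constant $C_1$ such that $\p(G_b)\le b\,(\p(G)+C_1)$.
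\end{lemma}

\begin{proof}
Follow an optimal strategy for $G$, representing a pebble on $v$ by $b$ pebbles on the neck of $U_v$. While this neck is pebbled, any output of $U_v$ can be pebbled with $O(b)$ more pebbles, because $\Sigma_3$ has $O(b)$ vertices and is attached to the rest of the unit only at the neck.

To simulate a placement on $v$, pebble the neck vertices of $U_v$ one after another and keep them. By~\eqref{eq:unitcost}, each takes $O(b)$ working pebbles inside $U_v$. Whenever an input of $U_v$ must be placed, obtain its at most two predecessors from the necks of the preceding units, and then discard the pebbles used for this. The final chain is pebbled from the last neck in the same way. At all times we use at most $b\,\p(G)+O(b)$ pebbles.
\end{proof}

\begin{lemma}\label{lem:scale-down}
$\p(G_b)\ge b\,(\p(G)-1)$.
\end{lemma}

\begin{proof}
Fix an optimal strategy for $G_b$. Call a vertex $v$ of $G$ heavy when $U_v$ is heavy. At any time at most $\p(G_b)/b$ vertices are heavy. A \emph{run} of $v$ is a maximal interval throughout which $v$ is heavy.

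We define readiness by recursion along a topological order. A vertex $v$ is \emph{ready} at time $t$ if $t$ lies in a run of $v$ and every predecessor of $v$ is ready at some time $t'\le t$ in that run. A ready vertex stays ready until its run ends.

\begin{claim}\label{clm:ready}
If at least $b$ outputs of $U_v$ are visited in $[t_1,t_2]$, then $v$ is ready at some time in $[t_1,t_2]$.
\end{claim}

We prove the claim by induction along the topological order. Let $t_0\le t_1$ be the last time up to $t_1$ at which $U_v$ is light. It exists because $P_0=\emptyset$. Lemma~\ref{lem:unit} gives an interval $J\subseteq(t_0,t_2]$ throughout which $v$ is heavy and in which at least $b$ inputs of $U_v$ are placed. For each predecessor $u$ of $v$, at least $b$ outputs of $U_u$ are therefore visited in $J$, and by induction $u$ is ready at some time in $J$. So $v$ is ready at the last time $t'$ of $J$. If $t'\ge t_1$, we are done. Otherwise $t'$ and $t_1$ lie in the same run, since $v$ is heavy on $(t_0,t_1]$, and so $v$ is ready at $t_1$. This proves the claim.

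We now pebble $G$. At time $t$, each heavy vertex $v$ owns at most one \emph{token}:
\begin{itemize}
\item If $v$ is ready, its token lies on $v$.
\item Otherwise, its token lies on the predecessor of $v$ that has been ready at some time so far in the current run of $v$, if there is one. There is at most one, since $v$ has indegree at most $2$ and is not ready.
\end{itemize}
A vertex of $G$ carries a pebble when at least one token lies on it.

To pass from time $t-1$ to time $t$, first discard the tokens of vertices that are not heavy at $t$. Then update the tokens of the heavy vertices in topological order. The token of $v$ can change in two ways.
\begin{enumerate}
\item It appears on a predecessor $u$. Then $u$ is ready at time $t$, so its own token already lies on it and no move is needed.
\item It must go on $v$, which has just become ready. Each predecessor $u$ of $v$ either is ready at time $t$ and carries its own token, or was ready earlier in the current run of $v$ and carries the old token of $v$. So we may place a pebble on $v$, and then discard the old token.
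\end{enumerate}
These moves are legal and use at most $\p(G_b)/b+1$ pebbles. All outputs of the unit of the sink are visited, so by Claim~\ref{clm:ready} the sink of $G$ is ready at some time, and then it carries a pebble.
\end{proof}

\subsection{Proof of Inapproximability}

\begin{proof}[Proof of Theorem~\ref{thm:pspace}]
We may assume $\eps<1$. Take an instance $(G,s)$ of Theorem~\ref{thm:clnv} with $K=C_1+4$, where $G$ has $n_0$ vertices, and let $b=n_0^{\lceil2/\eps\rceil}$. The graph $G_b$ can be built in polynomial time. For large $n_0$ it has $n=O(n_0\,b\log b)\le b^{1+\eps}$ vertices, so $n^{1-\eps}\le b$.

If $\p(G)\le s$, then $\p(G_b)\le b(s+C_1)$ by Lemma~\ref{lem:scale-up}. If $\p(G)\ge s+K$, then $\p(G_b)\ge b(s+C_1)+3b$ by Lemma~\ref{lem:scale-down}. An estimate with additive error at most $n^{1-\eps}\le b$ tells the two cases apart.
\end{proof}

\section{Inapproximability to an Additive $\delta n/\log n$ and to Constant Factors}\label{sec:mult}

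We reduce from a vertex version of \emph{skew multicut}~\cite{CLLOR08}, a problem also studied under the name linear cut~\cite{CM17}. We call the vertices of its instances \emph{nodes}, to keep them apart from the vertices of the graph being pebbled.

\begin{definition}[Skew Cut]
A \emph{$k$-ranked DAG} is a DAG $H$ of any indegree, together with maps $\lo,\hi\colon V(H)\to\{0,\dots,k\}$. A directed path from $x$ to $y$ is \emph{bad} if $\lo(x)>\hi(y)$. A \emph{skew cut} is a set of nodes that meets every bad path. For constants $k\ge1$ and $0<\alpha<\beta\le1$, the problem $\Skew(k,\alpha,\beta)$ is to distinguish two cases for a $k$-ranked DAG $H$ with $N$ nodes.
\begin{description}
\item[Yes:] There is a skew cut $X$ with $|X|\le\alpha N$ such that every path in $H-X$ has at most $k$ nodes.
\item[No:] Every skew cut has at least $\beta N$ nodes.
\end{description}
\end{definition}

\begin{theorem}\label{thm:reduction}
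Fix $k,\alpha,\beta$ as above and $0<\eps<\beta$. There are a constant $\Lambda\ge1$ and a polynomial-time algorithm with the following property. For large $N$, the algorithm maps an instance $H$ of $\Skew(k,\alpha,\beta)$ to a single-sink DAG $G$ with maximum indegree $2$ and $O(N\log N+|E(H)|)$ vertices such that
\[
\p(G)\le(\alpha+\eps)\Lambda N\ \text{ in the Yes case},\qquad
\p(G)\ge(\beta-\eps)\Lambda N\ \text{ in the No case}.
\]
\end{theorem}

The idea is as follows. Suppose we have a gadget that forces the player to hold $T$ pebbles while it is in use. From $2k$ copies of it and some copies of $H$, we build a larger gadget that offers a choice: hold $kT$ pebbles plus a skew cut, or hold $(k+1)T$ pebbles. As with the pyramids of~\cite{GLT80}, the second option arises because a discarded value is expensive to recompute at the moment it is needed.

One such step gives only a small ratio, since the term $kT$ is paid in both cases. We therefore use the larger gadget in place of the smaller one and repeat. After many steps almost all of the cost comes from skew cuts, and the ratio approaches $\beta/\alpha$.

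\subsection{Parameters and Gadgets}

With $C_0$ from~\eqref{eq:unitcost}, choose a small rational constant $\eta>0$ and put $b=\lceil\eta N\rceil$ and $\mu=2C_0b$. We choose $\eta$ so that, for large $N$,
\begin{equation}\label{eq:eta}
(k+1)^2\,b\le\eps N\qquad\text{and}\qquad(2k+4)\,\mu\le\eps N/2 .
\end{equation}
Choose an integer constant $r$ with $6C_0\,(k/(k+1))^r\le\eps/2$, and put
\[
\Lambda=(k+1)^r,\qquad B=\Lambda N,\qquad R=\lceil 2B/b\rceil,\qquad M=3bR+\Lambda N .
\]
Then $R=O(1)$ and $M=\Theta(N)$. In this section every unit is a copy of $U(b,M)$. For large $N$ we have $M/\log M\le b$, so every vertex of a unit has cost at most $\mu$ within that unit.

\paragraph{Hubs.} A \emph{hub} is a set of $R$ disjoint units. Its \emph{outputs} are the outputs of these units. Hubs are connected to the rest of the graph in two ways.
\begin{itemize}
\item A hub $h$ \emph{reads a hub} $h'$ as follows. Each unit of $h$ sets aside $3b$ inputs for each unit of $h'$, and the first $3b$ outputs of that unit are joined to these inputs by a matching.
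\item A hub $h$ \emph{reads a set} $Y$ of at most $\Lambda N$ vertices as follows. Each unit of $h$ sets aside one further input for each $y\in Y$, and this input receives an edge from $y$.
\end{itemize}
Every hub will read at most one hub and at most one set, so $M$ inputs per unit are enough. A hub is \emph{used} in an interval if each of its units has at least $2b$ outputs visited in that interval.

\begin{lemma}[Hub Lemma]\label{lem:hub}
Consider a strategy that always has fewer than $B$ pebbles, and a hub $h$ that is used in $[t_0,t_2]$. There is a time $t_1\in[t_0,t_2]$ such that each of $[t_0,t_1]$ and $[t_1,t_2]$ contains an interval $J$ with these properties:
\begin{enumerate}
\item $h$ carries at least $b$ pebbles throughout $J$;
\item if $h$ reads a hub, that hub is used in $J$;
\item if $h$ reads a set, all but at most $b-1$ vertices of that set are visited in $J$.
\end{enumerate}
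\end{lemma}

\begin{proof}
At any time fewer than $B/b\le R/2$ units of $h$ are heavy. Let $\mathcal L$ be the set of units of $h$ that are light at $t_0$, so $|\mathcal L|>R/2$. Let $t_1$ be the first time at which some unit of $\mathcal L$ has had $b$ outputs visited in $[t_0,t_1]$. A move visits at most one new vertex, so no unit of $\mathcal L$ has more than $b$ outputs visited in $[t_0,t_1]$. Hence every unit of $\mathcal L$ has at least $b$ outputs visited in $[t_1,t_2]$. At least one of these units is light at $t_1$.

Lemma~\ref{lem:unit} therefore applies to some unit of $h$ in each of the two intervals. It gives an interval $J$ throughout which that unit is heavy and in which all but at most $b-1$ of its inputs are placed. The predecessors of the placed inputs are visited in $J$. This gives all three properties, using $3b-(b-1)\ge2b$ for the second.
\end{proof}

\paragraph{Modules.} A \emph{module} is a DAG with two distinguished hubs, its \emph{entry} and its \emph{exit}. The entry reads nothing inside the module.

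\begin{definition}[Price and Toll]
The \emph{price} of a module $A$ is the largest cost, in $A$ alone, of an output of its exit. The module \emph{has toll $T$} if the following holds for every strategy on $A$ that always has fewer than $B$ pebbles. Every interval in which the exit is used contains an interval in which the entry is used and throughout which $A$ carries at least $T$ pebbles.
\end{definition}

Suppose $A$ has toll $T$ and lies in a larger graph in which its entry reads a hub $h'$. Restrict a strategy with fewer than $B$ pebbles to $A$, and then apply Lemma~\ref{lem:hub} to the entry. This shows:
\begin{equation}\label{eq:descend}
\parbox{0.85\textwidth}{Every interval in which the exit of $A$ is used contains an interval in which $h'$ is used and throughout which $A$ carries at least $T$ pebbles.}
\end{equation}

\subsection{Full Construction}

We define modules $A_0,\dots,A_r$. The module $A_0$ is a sequence of $\lceil N/b\rceil+1$ hubs, each reading the one before it. The first is the entry and the last is the exit.

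For $0\le d<r$, let $H_d$ be the disjoint union of $(k+1)^d$ copies of $H$. Number its nodes $1,2,\dots$; there are at most $\Lambda N\le M$ of them. The module $A_{d+1}$ has a new hub $e$ as its entry, and three further parts.

\paragraph{Supply line.} Take copies $S_1,\dots,S_k$ of $A_d$. Let $g_0=e$, and let $g_i$ be the exit of $S_i$. The entry of $S_i$ reads $g_{i-1}$.

\paragraph{Network.} Take the nodes $x$ of $H_d$ in topological order. For each, add a chain and call its end $\bar x$. The chain is over the following vertices: output number $x$ of each of the $R$ units of $g_{\lo(x)}$, and $\bar x'$ for each predecessor $x'$ of $x$ in $H_d$.

\paragraph{Demand line.} Take copies $D_1,\dots,D_k$ of $A_d$ and new hubs $h_0,\dots,h_k$. The hub $h_0$ reads $e$. For $j\ge1$, the entry of $D_j$ reads $h_{j-1}$, and $h_j$ reads the exit of $D_j$. In addition, each $h_j$ reads the set $\{\bar y:\hi(y)=j\}$. The exit of $A_{d+1}$ is $h_k$.

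\medskip
Schematically, the edges run as follows:
\[
e\to S_1\to\cdots\to S_k,\qquad
g_{\lo(x)}\to\bar x\to h_{\hi(x)},\qquad
e\to h_0\to D_1\to h_1\to\cdots\to D_k\to h_k .
\]
A route from $e$ to $h_k$ that enters the network from $g_i$ and leaves it at $h_j$ passes through $i+(k-j)$ copies of $A_d$. This number exceeds $k$ exactly when $i>j$.

The graph $G$ is $A_r$ together with a chain over all outputs of its exit. The end of this chain is the target. The indegree is at most $2$. There are $O(1)$ units, each with $O(N\log N)$ vertices, and $O(1)$ networks, each with $O(N+|E(H)|)$ vertices. So $G$ has the size claimed in Theorem~\ref{thm:reduction} and can be built in polynomial time.

\subsection{Proofs of the Construction}

\begin{lemma}\label{lem:yes}
In the Yes case, $\p(G)\le(\alpha+\eps)\Lambda N$.
\end{lemma}

\begin{proof}
We use one rule repeatedly. Consider a unit, a chain or a module inside a larger graph. Each of its vertices has at most one predecessor outside it. Suppose its vertex $v$ has cost at most $p$ within it, and each outside predecessor is already pebbled or can be pebbled with $q$ additional pebbles. Then $v$ can be pebbled with $p+q$ additional pebbles: follow the inner strategy, compute each outside predecessor when it is needed, and discard it afterward. Within a unit or a chain, every vertex has cost at most $\mu$.

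Let $p_d$ be the price of $A_d$. The rule gives $p_0\le(\lceil N/b\rceil+1)\mu\le6C_0N$.

Now consider $A_{d+1}$. Let $X$ be the skew cut of $H_d$ formed by the promised cut in each copy of $H$, so that $|X|\le(k+1)^d\alpha N$. An output of $g_i$ costs at most $ip_d+\mu$.

Let $y$ be a node, and suppose $\bar x$ is pebbled for every proper ancestor $x$ of $y$ that lies in $X$. Consider the paths that end at $y$ and have no node in $X$ except possibly $y$. They have at most $k+1$ nodes. Let $i$ be the largest value of $\lo$ on these paths. Applying the rule along them, we can pebble $\bar y$ with at most
\begin{equation}\label{eq:network}
ip_d+(k+2)\mu
\end{equation}
additional pebbles.

First pebble $\bar x$ for all $x\in X$, in topological order, and keep these pebbles. By~\eqref{eq:network}, this takes at most $|X|+kp_d+(k+2)\mu$ pebbles.

Now let $\hi(y)=j$. Either $y\in X$ and $\bar y$ is already pebbled, or~\eqref{eq:network} applies with $i\le j$, because $X$ is a skew cut. By induction on $j$, an output of $h_j$ can then be pebbled with $jp_d+(k+3+j)\mu$ additional pebbles. Indeed, the outside predecessors of a unit of $h_j$ are of two kinds. Vertices $\bar y$ need at most $jp_d+(k+2)\mu$ pebbles. Outputs of $e$ (if $j=0$) or of the exit of $D_j$ (if $j\ge1$) need at most $jp_d+(k+2+j)\mu$. Taking $j=k$ and clearing $X$ at the end, we obtain
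\[
p_{d+1}\le kp_d+(k+1)^d\bigl(\alpha N+(2k+3)\mu\bigr).
\]
By induction, $p_d\le k^dp_0+(k+1)^d\bigl(\alpha N+(2k+3)\mu\bigr)$. The last chain adds at most $\mu$. By~\eqref{eq:eta} and the choice of $r$,
\[
\p(G)\le\Lambda\Bigl(6C_0N\bigl(\tfrac{k}{k+1}\bigr)^r+\alpha N+(2k+4)\mu\Bigr)\le(\alpha+\eps)\Lambda N .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:no}
In the No case, $A_d$ has toll $T_d=(k+1)^d(\beta-\eps)N$ for every $0\le d\le r$.
\end{lemma}

\begin{proof}
For $A_0$, apply Lemma~\ref{lem:hub} to each hub other than the entry, starting from the exit and passing to a subinterval each time. In the last interval the entry is used, and at least $\lceil N/b\rceil b\ge T_0$ pebbles are present throughout.

Now suppose $A_d$ has toll $T=T_d$. Fix a strategy on $A_{d+1}$ with fewer than $B$ pebbles, and an interval $I_k$ in which $h_k$ is used. We must find a subinterval in which $e$ is used and at least $(k+1)T$ pebbles are present throughout.

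\emph{Descending the demand line.} We construct intervals $I_k\supseteq I_{k-1}\supseteq\dots\supseteq I_0$ such that $h_j$ is used in $I_j$, and each of $D_{j+1},\dots,D_k$ carries at least $T$ pebbles throughout $I_j$. Given $I_j$, Lemma~\ref{lem:hub} splits it into an earlier part $I_j'$ and a later part $I_j''$ with two properties.
\begin{itemize}
\item The hub read by $h_j$ is used in $I_j'$.
\item There is a set $Y_j$ of fewer than $b$ nodes such that $\bar y$ is visited in $I_j''$ for every $y\notin Y_j$ with $\hi(y)=j$.
\end{itemize}
If $j\ge1$, apply~\eqref{eq:descend} to $D_j$ to obtain $I_{j-1}\subseteq I_j'$. At the end, $e$ is used in $I_0'$, and $D_1,\dots,D_k$ together carry at least $kT$ pebbles throughout $I_0'$.

If the network carries at least $T$ pebbles throughout $I_0'$, we are done. Otherwise, fix a time $\tau\in I_0'$ at which it carries fewer than $T$. Note that $\tau\in I_j'$ for every $j$. Let $X$ be the set of nodes whose chains carry a pebble at time $\tau$. By~\eqref{eq:eta},
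\[
|X|<T\le(k+1)^d\beta N-(k+1)^2b .
\]

\emph{Finding uncut bad paths.} For $i>j$, let $Z_{ij}$ be the set of nodes $x$ with $\lo(x)=i$ that have a path in $H_d-X$ to some node $y\notin Y_j$ with $\hi(y)=j$. The union of $X$, all the $Y_j$ and all the $Z_{ij}$ is a skew cut of $H_d$. So it has at least $(k+1)^d\beta N$ nodes. If every $Z_{ij}$ had fewer than $2b$ nodes, the union would have size at most
\[
|X|+(k+1)b+k(k+1)b<(k+1)^d\beta N .
\]
Hence $|Z_{ij}|\ge2b$ for some $i>j$.

\emph{Descending the supply line.} Let $x\in Z_{ij}$, and let $y$ be a node that witnesses this. At time $\tau$ there is a pebble-free path that runs through the whole chain of $x$ and ends at $\bar y$. The vertex $\bar y$ is visited in $I_j''$, and no time in $I_j''$ is earlier than $\tau$. By Fact~\ref{fact:path}, the whole chain of $x$ is placed in $I_j$. So output number $x$ of every unit of $g_i$ is visited in $I_j$. This holds for at least $2b$ nodes $x$, so $g_i$ is used in $I_j$.

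Apply~\eqref{eq:descend} to $S_i,S_{i-1},\dots,S_1$ in turn. We get a subinterval of $I_j$ in which $e$ is used and throughout which each of $S_1,\dots,S_i$ carries at least $T$ pebbles. So does each of $D_{j+1},\dots,D_k$. The total is at least $(i+k-j)T\ge(k+1)T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
The Yes case is Lemma~\ref{lem:yes}. In the No case, a strategy that pebbles the target visits every output of the exit of $A_r$, so it uses the exit. If it always has fewer than $B$ pebbles, then by Lemma~\ref{lem:no} it has at least $T_r$ pebbles at some time. Since $B\ge T_r$, in either case $\p(G)\ge T_r=(\beta-\eps)\Lambda N$.
\end{proof}

\subsection{Hardness of Skew Cuts}

We give two reductions. The first is from Vertex Cover.

\begin{lemma}\label{lem:vc}
Suppose $\alpha<\beta k/(k+1)$. The problem of distinguishing $N_0$-vertex graphs $F$ with a vertex cover of size at most $\alpha N_0$ from those whose vertex covers all have size at least $\beta N_0$ reduces to $\Skew(k,\alpha,\beta k/(k+1))$. The resulting instance has $(k+1)N_0$ nodes and $k(k+1)|E(F)|$ edges.
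\end{lemma}

\begin{proof}
Create nodes $(v,i)$ for $v\in V(F)$ and $0\le i\le k$, with $\lo(v,i)=\hi(v,i)=i$. Add an edge from $(u,i)$ to $(v,j)$ whenever $\{u,v\}\in E(F)$ and $i>j$. The skew cuts are exactly the sets that meet every edge. Deleting all copies of a vertex cover leaves no edges, which settles the Yes case.

Conversely, let $X$ be a skew cut. The vertices of $F$ that have at least two copies outside $X$ form an independent set. The remaining vertices form a vertex cover, and each has at least $k$ copies in $X$. So in the No case $|X|\ge k\beta N_0$.
\end{proof}

The second reduction starts from a theorem of Svensson, which was also the starting point of~\cite{BLZ20}. The statement below is the DAG Vertex Deletion part of~\cite[Theorem~1.1]{Sve13}, applied with $m=\lceil2/\eps\rceil$ parts and error $\eps/2$.

\begin{theorem}[\cite{Sve13}]\label{thm:sve}
Assume the Unique Games Conjecture. For every $0<\eps<1$ there is an integer $m\ge2$ such that it is NP-hard to distinguish two cases for a DAG $F$ with $N_0$ vertices.
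\begin{description}
\item[Yes:] Some set of at most $\eps N_0$ vertices meets every path with $m$ vertices.
\item[No:] Every set of at least $\eps N_0$ vertices contains a path with at least $\sqrt{N_0}$ vertices.
\end{description}
\end{theorem}

We take a product of $F$ with a fixed finite structure, in the spirit of the reductions from integrality gaps in~\cite{CM17}. That structure comes from the next lemma. Its Ramsey argument is modeled on the lower bound of Alon, Livni, Malliaris and Moran~\cite{ALMM19} for privately learning thresholds. Ramsey's theorem and minimax are combined in a related way in the rank-spreading lemma of~\cite{Ope26b}.

All tuples below are strictly increasing, have entries in $\{0,\dots,k\}$, and are compared coordinatewise. For $a=(a_0,\dots,a_m)$, write $a^-=(a_0,\dots,a_{m-1})$ and $a^+=(a_1,\dots,a_m)$. A \emph{selector} is a map $\phi$ from $m$-tuples $c=(c_1,\dots,c_m)$ to integers such that $c_1\le\phi(c)\le c_m$, and $\phi(c)\le\phi(c')$ whenever $c\le c'$. We say that $\phi$ is \emph{strict at} $a$ if $\phi(a^-)<\phi(a^+)$. Otherwise these two values are equal.

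\begin{lemma}\label{lem:ramsey}
For every $m\ge2$ and $\eps>0$ there are an integer $k$ and a nonempty finite list $\mathcal A$ of $(m+1)$-tuples, possibly with repetitions, such that every selector is strict at a fraction at least $1-\eps$ of the entries of $\mathcal A$.
\end{lemma}

\begin{proof}
We show that, for large $k$, every probability distribution on selectors has a tuple $a$ with $\Pr[\phi(a^-)=\phi(a^+)]\le\eps$. The minimax theorem then gives a distribution on tuples that works against every selector. The payoffs are $0$ and $1$, so this distribution can be taken rational and written as a list.

Fix a distribution on selectors and let $\gamma=\eps/(2m)$. For an $(m+2)$-tuple $z$ and $1\le j\le m+1$, let $z^{(j)}$ be $z$ with the entries $z_j$ and $z_{j+1}$ removed. Color $z$ by the set of all $j$ with
\[
\Pr\bigl[z_j\le\phi(z^{(j)})\le z_{j+1}\bigr]>\gamma .
\]
There are at most $2^{m+1}$ colors. By Ramsey's theorem, if $k$ is large in terms of $m$ and $\eps$, there is a set $Z$ of $4m+2\lceil1/\gamma\rceil$ integers whose $(m+2)$-tuples all have the same color.

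This color is the empty set. Suppose instead that it contains $j$. Choose from $Z$, in increasing order, first $j-1$ elements, then $\lceil1/\gamma\rceil$ pairs of elements, and then $m+1-j$ elements. Let $c$ be the $m$-tuple of unpaired elements. The pairs span disjoint intervals, and each interval contains $\phi(c)$ with probability greater than $\gamma$. This is impossible. We conclude that
\begin{equation}\label{eq:gap}
\Pr[y\le\phi(c)\le y']\le\gamma
\end{equation}
for every $m$-tuple $c$ from $Z$ and all $y<y'$ in $Z$ such that $[y,y']$ contains no entry of $c$.

Take $y_0<y_1<\dots<y_{4m}$ in $Z$, and put $a=(y_0,y_4,\dots,y_{4m})$ and $c=(y_2,y_6,\dots,y_{4m-2})$. Then $a^-\le c\le a^+$. If $\phi(a^-)=\phi(a^+)$, then $\phi(c)$ has the same value, and this value lies in $[y_4,y_{4m-4}]$. In particular, it lies in $[y_{2t-1},y_{2t+1}]$ for some $1\le t\le2m-1$. For odd $t$ this interval contains no entry of $a^-$, and for even $t$ it contains no entry of $c$. Applying~\eqref{eq:gap} to $a^-$ or to $c$ accordingly, we get $\Pr[\phi(a^-)=\phi(a^+)]\le(2m-1)\gamma\le\eps$.
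\end{proof}

\begin{lemma}\label{lem:ug}
Assume the Unique Games Conjecture. For every $0<\eps<1/3$ there is a $k$ such that $\Skew(k,\eps,1-2\eps)$ is NP-hard.
\end{lemma}

\begin{proof}
Take $m$ from Theorem~\ref{thm:sve}, and take $k$ and $\mathcal A$ from Lemma~\ref{lem:ramsey}. These do not depend on the input, and $k\ge m$. Given a DAG $F$, define $H$ as follows. It has a node $(a,v)$ for each entry $a$ of $\mathcal A$ and each $v\in V(F)$, with
\[
\lo(a,v)=a_1,\qquad\hi(a,v)=a_{m-1}.
\]
There is an edge from $(a,u)$ to $(a',v)$ if $(u,v)\in E(F)$ and $a^-\le(a')^+$. Since $F$ is acyclic, so is $H$.

\emph{Yes case.} Let $X$ consist of all nodes $(a,v)$ with $v$ in the promised set. This is at most an $\eps$ fraction of the nodes. A path $(a^1,v_1),\dots,(a^s,v_s)$ in $H-X$ has $s\le m-1\le k$ nodes. The edge condition gives
\[
a^1_1\le a^2_2\le\dots\le a^s_s\le a^s_{m-1},
\]
so the path is not bad.

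\emph{No case.} Let $X$ be a skew cut. For a node $x\notin X$, let $\rho(x)$ be the largest value of $\lo$ among the nodes that can reach $x$ in $H-X$, including $x$ itself. Then $\rho(x)\le\hi(x)$. For $v\in V(F)$ and an $m$-tuple $c$, define
\[
\phi_v(c)=\max\Bigl(\{c_1\}\cup\bigl\{\rho(a,u):(a,u)\notin X,\ (u,v)\in E(F),\ a^-\le c\bigr\}\Bigr).
\]
This map is monotone in $c$. Each $\rho(a,u)$ that appears in it satisfies $\rho(a,u)\le a_{m-1}\le c_m$. So $\phi_v$ is a selector.

If $(a,u)\notin X$, then $\rho(a,u)=\phi_u(a^+)$, because both sides are the maximum of $a_1$ and the values of $\rho$ on the predecessors of $(a,u)$ in $H-X$.

Fix an entry $a$ of $\mathcal A$. Let $V_a$ be the set of $u\in V(F)$ such that $(a,u)\notin X$ and $\phi_u$ is strict at $a$. For $u\in V_a$ and $(u,v)\in E(F)$,
\[
\phi_u(a^-)<\phi_u(a^+)=\rho(a,u)\le\phi_v(a^-).
\]
Thus $u\mapsto\phi_u(a^-)$ increases strictly along every path inside $V_a$, and such a path has at most $k+1$ vertices. Once $\sqrt{N_0}>k+1$, it follows that $|V_a|<\eps N_0$.

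By Lemma~\ref{lem:ramsey}, the nodes $(a,u)$ for which $\phi_u$ is not strict at $a$ make up at most an $\eps$ fraction of all nodes. So at most a $2\eps$ fraction of the nodes lies outside $X$.
\end{proof}

\subsection{Proof of Inapproximability}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
There are constants $\Delta$ and $\alpha<\beta$ for which it is NP-hard to decide whether an $N_0$-vertex graph of maximum degree $\Delta$ has minimum vertex cover at most $\alpha N_0$ or at least $\beta N_0$~\cite{PY91,ALMSS98}. Choose $k$ so that $\beta'=\beta k/(k+1)>\alpha$. By Lemma~\ref{lem:vc}, $\Skew(k,\alpha,\beta')$ is NP-hard on instances with $N$ nodes and $O(N)$ edges.

Apply Theorem~\ref{thm:reduction} with $\eps=(\beta'-\alpha)/3$. The values of $\p(G)$ in the two cases differ by at least $\eps N$. The graph $G$ has $n=O(N\log N)$ vertices, so $n/\log n=O(N)$. For a small enough constant $\delta>0$, the gap exceeds $2\delta n/\log n$.
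\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
For every $\eps>0$, it is NP-hard to decide whether an $N_0$-vertex graph has minimum vertex cover at most $(1/\sqrt2+\eps)N_0$ or at least $(1-\eps)N_0$~\cite{KMS17,KMS23}. Lemma~\ref{lem:vc} and Theorem~\ref{thm:reduction} turn this into a ratio of at least
\[
\frac{(1-\eps)\,k/(k+1)-\eps}{1/\sqrt2+2\eps}
\]
between the two cases for $\p(G)$. This ratio tends to $\sqrt2$ as $\eps\to0$ and $k\to\infty$.

Under the Unique Games Conjecture, Lemma~\ref{lem:ug} and Theorem~\ref{thm:reduction} give a ratio of at least $(1-3\eps)/(2\eps)$. This exceeds any given constant when $\eps$ is small.
\end{proof}

In the \emph{reversible pebble game}, a pebble may be removed from a vertex only when all its predecessors carry pebbles, and the game must end with a pebble on the sink alone.

\begin{corollary}
Theorems~\ref{thm:tight} and~\ref{thm:mult} also hold for the reversible pebble game.
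\end{corollary}

\begin{proof}
A reversible strategy is a standard strategy, so the lower bound in the No case carries over. For the Yes case we check the proof of Lemma~\ref{lem:yes}. Theorem~\ref{thm:hpv} holds for reversible pebbling~\cite{DT85,Cha13}. So, with a larger $C_0$ and for large $N$, every vertex of a unit or a chain has reversible cost at most $\mu$ within it.

The rule for combining strategies remains valid. To place or remove a pebble on a vertex that has an outside predecessor, compute that predecessor, make the move, and run the computation backward. The pebbles on $X$ are cleared by running their placement backward while one output stays pebbled. This takes at most $|X|+kp_d+(k+2)\mu+1$ pebbles, which is within the bound on $p_{d+1}$.
\end{proof}

\section{Open Problems}\label{sec:open}

The first question is whether Theorems~\ref{thm:tight} and~\ref{thm:mult} can be upgraded to PSPACE-hardness. We do not know this even for a factor of $1+\delta$.

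The second is how the hardness grows with $n$. Our recursion has constant depth, and Lemma~\ref{lem:ramsey} needs a very large $k$, so we state no super-constant factor. Is $\p(G)$ hard to approximate within a factor of $\log n$, or can it be approximated within a polylogarithmic factor?

Finally, our lower bounds rely on Fact~\ref{fact:path}, which fails in the black-white pebble game. It would be interesting to prove versions of the three theorems for that game on graphs of constant indegree, and a version of Theorem~\ref{thm:pspace} for the reversible game.

\end{document}
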